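\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\M}{\mathsf M}
\newcommand{\D}{\mathsf D}
\newcommand{\X}{\mathsf X}
\newcommand{\N}{\mathsf N}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\bphi}{\bm\varphi}
\newcommand{\bq}{\bm q}
\newcommand{\bz}{\bm z}
\newcommand{\bv}{\bm v}

\begin{document}

\title{Hagstrom--Warburton nonreflecting boundary conditions for the Maxwell equations on curved boundaries: order-uniform stability and exponential convergence}
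\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Hagstrom--Warburton nonreflecting boundary conditions (HW-NRBCs) for the time-dependent Maxwell equations from a plane to an arbitrary smooth, closed surface of positive curvature. The extended conditions are local, use $O(J)$ auxiliary functions at order $J$, and reduce to the usual ones on a plane.
For bounded measurable materials in the interior, we prove existence, uniqueness and an $L^2$ estimate without loss of derivatives. Neither the constant nor the growth rate depends on $J$.
We also prove that the solution converges to the free-space solution, with error $O(e^{-cJ/(1+T)})$ on $[0,T]$, uniformly over all data of unit energy supported at a fixed distance from the boundary.
Both results rest on one explicit symmetrizer, which is positive on each side of the boundary because the boundary is convex.
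\end{abstract}

\section{Introduction}
A simulation of electromagnetic radiation has to stop at an artificial surface, where something must be prescribed that lets waves leave. Ideally the surface follows the shape of the scatterer, the prescription is local, and any accuracy can be reached at moderate cost. The two standard tools are absorbing layers and nonreflecting boundary conditions (NRBCs).

B\'erenger's perfectly matched layer \cite{Ber} continues the field to complex values of a coordinate. General convex shapes are treated at fixed frequency in \cite{LS}. For the time-dependent Maxwell equations, convergence results for spherical and Cartesian layers are given in \cite{WYZ1,WYZ2}. Expanding the continued field in Laguerre functions leads to Hardy space, or complex-scaled, infinite elements. These have been analyzed for the Helmholtz equation \cite{HN,NW}, and time-dependent versions have been formulated and tested \cite{RSS,HKW}.

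Local NRBCs of arbitrary order on a plane go back to Engquist and Majda \cite{EM} and Higdon \cite{Hig}. Hagstrom and Warburton \cite{HW04} wrote them as a recursion for auxiliary functions on the boundary, and later obtained long-time error bounds for a refined version \cite{HW09}. On a sphere, multipole expansions give convergent sequences of conditions \cite{GK,HH}. On other curved surfaces, the usual practice is to transplant a planar or spherical condition and add a few curvature terms \cite{ABB}. This is an asymptotic construction, and it does not come with convergence as the order increases on a fixed surface.

Stability is a second difficulty, because high-order conditions are not dissipative for the physical energy. For the wave equation on a half-space, it is decided by the theory of Kreiss \cite{Kre,TH}. For the Helmholtz equation on smooth convex domains, Galkowski, Lafontaine and Spence \cite{GLS} proved that a Pad\'e condition of fixed order is well-posed at high frequency, and that its error stays bounded below. For the Maxwell equations the boundary is characteristic. Liu, Schlottbom, van der Vegt and Xu \cite{LSVX} showed that the HW-NRBCs violate the uniform Kreiss condition, so that the theory of Majda and Osher \cite{MO} is unavailable. They nevertheless proved an a-priori bound on a half-space at fixed order, and left domains with smooth boundary as future work.

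In this paper we treat every smooth bounded convex domain of positive curvature, and we settle both stability and accuracy. We add a curvature correction to the HW recursion, which consists in evaluating the coefficients of the Maxwell equations at a matrix-valued distance from the boundary. The resulting problem is well-posed uniformly in the order $J$ (Theorem~\ref{thm:stab}). Its solution operator converges to the exact one in operator norm, exponentially in $J$ (Theorem~\ref{thm:conv}). On a fixed time interval, accuracy $\epsilon$ therefore needs $O(\log(1/\epsilon))$ auxiliary functions, whatever the frequency content of the data. We know of no earlier stability and convergence theorem for conditions of HW type on general curved surfaces, even for the scalar wave equation.

Several ingredients of the construction are known. High-order NRBCs were interpreted as a midpoint rule in a complex normal coordinate in \cite{ADGK,GL}. Scaling along the normals of a convex surface comes from \cite{LS}, and expansion in the scaled variable from \cite{HN,NW}. The use of a second-order equation for the incoming field component is modeled on Teukolsky's equation \cite{Teu}. As in \cite{LSVX}, we combine the energy method in the interior with a symmetrizer near the boundary. The new step is the symmetrizer. It divides the normal derivative by $\kappa=(s^2-\Delta_\Gamma)^{1/2}$, as one does mode by mode on a plane. We show that the leading curvature terms then have a favorable sign, both at real depths inside the domain and at all the complex depths outside it. This includes the glancing frequencies, where the reflection coefficient has modulus close to one at every order.

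Section~\ref{sec:main} states the boundary conditions and the results. Section~\ref{sec:laplace} collects facts in the Laplace domain, and Section~\ref{sec:symm} proves the symmetrizer estimates. Stability is proved in Section~\ref{sec:stab} and convergence in Section~\ref{sec:conv}. The appendices contain the derivation of the equations, technical lemmas, and a G{\aa}rding inequality.

\section{Maxwell equations with curvature-corrected HW-NRBCs}\label{sec:main}
Let $\Omega\subset\mathbb R^3$ be a bounded convex domain with $C^\infty$ boundary $\Gamma$ and outward normal $n$. We assume that the shape operator $W=\nabla n$ is positive definite. For $u=(E,H)$ and $B=\operatorname{diag}(\varepsilon,\mu)$ we consider
\begin{equation}\label{eq:max}
B\,\partial_tu+(-\curl H,\curl E)=f\quad\text{in }\Omega\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
Fix $\delta>0$ such that $x=y+rn(y)$, with $y\in\Gamma$ and $r>-2\delta$, are smooth coordinates. Let $\Omega_\delta=\{-\delta<r<0\}$.

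\begin{assumption}\label{ass}
The coefficients $\varepsilon,\mu$ are bounded, measurable, real symmetric and uniformly positive definite. In $\Omega_\delta$ they equal the identity, and $f$ and $u_0$ vanish.
\end{assumption}

Put $R=n\times$ and $\Theta=\det(1+rW)$. The incoming, outgoing and standing components of $u$ are
\[
\psi=\Theta^{1/2}(E_{\rm tan}+RH),\quad \varphi=\Theta^{1/2}(E_{\rm tan}-RH),\quad z=\Theta^{1/2}(E\cdot n,\,H\cdot n).
\]
For each $r$, we regard $\psi,\varphi$ as tangential fields on $\Gamma$ and $z=(z^1,z^2)$ as a pair of functions on $\Gamma$. Write $W(1+rW)^{-1}=\tau+\sigma$, with $\tau$ scalar and $\sigma$ trace-free. With $\nabla$ the covariant derivative on $\Gamma$, set
\begin{gather*}
\nabla^r=(1+rW)^{-1}\big(\nabla-\tfrac12\nabla\log\Theta\big),\\
G^\pm z=\nabla^rz^1\pm R\nabla^rz^2,\qquad G^0v=(\tr\nabla^rv,\,-\tr\nabla^rRv).
\end{gather*}
Here $(1+rW)^{-1}$ acts on the derivative index. Let $s$ be the Laplace variable dual to $t$. In Appendix~\ref{app:deriv} we show that source-free vacuum fields satisfy
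\begin{subequations}\label{eq:normal}
\begin{align}
(\partial_r-s)\psi&=G^+z-\sigma\varphi,\label{eq:n1}\\
(\partial_r+s)z&=-G^0\psi-\tau z,\label{eq:n2}\\
(\partial_r+s)\varphi&=G^-z-\sigma\psi,\label{eq:n3}\\
\partial_r^2\psi&=(s^2+P)\psi+K_1z+K_0\varphi,\label{eq:n4}
\end{align}
\end{subequations}
where
\[
P=\sigma^2-G^+G^0,\qquad K_1=(\partial_rG^+)-G^+\tau-\sigma G^-,\qquad K_0=-\partial_r\sigma .
\]
All these operators are differential operators on $\Gamma$ with coefficients rational in $r$.

Choose $J\ge1$ and parameters $a_0,\dots,a_J>0$. For $\bv=(v_0,\dots,v_J)$ define
\[
(\M\bv)_j=\frac{v_j+v_{j-1}}{\sqrt{2a_j}},\qquad(\D\bv)_j=\sqrt{\frac{a_j}2}\,(v_j-v_{j-1}),\qquad1\le j\le J.
\]
Let $b_j(k)=\prod_{l=1}^j\frac{a_l-k}{a_l+k}$. Let $\ell_1,\dots,\ell_J$ be the Takenaka--Malmquist functions, that is, the real orthonormal system in $L^2(0,\infty)$ with Laplace transforms $\sqrt{2a_j}\,b_{j-1}(k)/(a_j+k)$. The \emph{depth matrix} is the positive definite matrix
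\begin{equation}\label{eq:X}
\X_{jl}=\int_0^\infty\xi\,\ell_j(\xi)\ell_l(\xi)\,d\xi .
\end{equation}
If $a_1=\dots=a_J=a$, it is tridiagonal, with $\X_{jj}=(2j-1)/(2a)$ and $\X_{j,j+1}=j/(2a)$.

The \emph{curvature-corrected HW-NRBCs} involve auxiliary variables $\bpsi,\bq,\bz,\bphi$ on $\Gamma$, indexed by $0\le j\le J$. The entries $\psi_0,z_0,\varphi_0$ are the traces of $\psi,z,\varphi$. The auxiliary system is
\begin{subequations}\label{eq:aux}
\begin{align}
\D\bpsi&=\M\bq,\label{eq:a0}\\
\D\bq&=\M\bpsi+s^{-2}(P\M\bpsi+K_1\M\bz+K_0\M\bphi),\label{eq:a1}\\
(\D+\M)\bz&=-s^{-1}(G^0\M\bpsi+\tau\M\bz),\label{eq:a2}\\
(\D+\M)\bphi&=s^{-1}(G^-\M\bz-\sigma\M\bpsi),\label{eq:a3}\\
q_J+a_0\psi_J&=0.\label{eq:a4}
\end{align}
\end{subequations}
\emph{In \eqref{eq:aux} all coefficients are evaluated at $r=\X/s$.} This means $r=\xi/s$ on the eigenspace of $\X$ with eigenvalue $\xi$. The system is coupled to the field by
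\begin{equation}\label{eq:bc}
sq_0=\mathcal Nu,\qquad\mathcal Nu:=(s\psi+G^+z-\sigma\varphi)|_{r=0}.
\end{equation}
By \eqref{eq:n1}, $\mathcal Nu$ is $\partial_r\psi$ written without normal derivatives. Equation \eqref{eq:a0} reads $a_j\psi_{j-1}+q_{j-1}=a_j\psi_j-q_j$. This is the HW recursion, with $sq_j$ in the role of $\partial_n\psi_j$.

\begin{remark}[Locality]
The coefficients are polynomials in the entries of $r(1+rW)^{-1}$, which becomes $\X(s+\X W)^{-1}$ at $r=\X/s$. Applying $(s+\X W)^{-1}$ to $v$ amounts to solving $\partial_tw+\X Ww=v$ at each point of $\Gamma$. In the time domain, \eqref{eq:aux}--\eqref{eq:bc} is therefore a system of differential equations of order at most two on $\Gamma\times(0,\infty)$. It has $O(J)$ unknowns and zero initial values. On a plane it is equivalent to the HW-NRBCs of \cite{HW04,LSVX}; see Section~\ref{ssec:flat}.
\end{remark}

\subsection{Main results}
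For $V=\Omega$ or $\Gamma$, let $\|v\|_{V,\eta}$ be the norm of $e^{-\eta t}v$ in $L^2(V\times(0,\infty))$. Put
\begin{align*}
\|u\|_{*,\eta}^2&=\sup_{t\ge0}e^{-2\eta t}\|u(t)\|_{L^2(\Omega)}^2+\eta\|u\|_{\Omega,\eta}^2+\|u\|_{\Gamma,\eta}^2,\\
\mathcal E_\eta^2&=\|u_0\|_{L^2(\Omega)}^2+\eta^{-1}\|f\|_{\Omega,\eta}^2 .
\end{align*}
By a solution we mean a weak solution of \eqref{eq:max} such that $e^{-\eta t}u$ and its tangential traces are square integrable and \eqref{eq:aux}--\eqref{eq:bc} hold for $\Re s>\eta$. The auxiliary variables may be any causal, Laplace transformable distributions.

\begin{theorem}[Order-uniform well-posedness]\label{thm:stab}
Let Assumption~\ref{ass} hold. There are constants $\eta_0$ and $C$, depending only on $\Omega$, $\delta$, $a_0$ and the bounds for $\varepsilon,\mu$, with the following property. Let $J\ge1$, $a_1,\dots,a_J>0$, $\eta\ge\eta_0$ and $\mathcal E_\eta<\infty$. Then \eqref{eq:max}, \eqref{eq:aux}, \eqref{eq:bc} have a unique solution. It belongs to $C([0,\infty);L^2(\Omega))$, and
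\[
\|u\|_{*,\eta}\le C\,\mathcal E_\eta .
\]
The same holds if \eqref{eq:X} is replaced by any real symmetric matrix $\X\ge0$.
\end{theorem}

Let $u^\infty$ solve \eqref{eq:max} in all of $\mathbb R^3$, with vacuum and zero data outside $\Omega$.

\begin{theorem}[Exponential convergence]\label{thm:conv}
Suppose in addition that $\X$ is given by \eqref{eq:X} and that $0<a_*\le a_j\le1$. There are $c,C>0$, depending also on $a_*$, such that for all $J\ge1$ and $\eta\ge\eta_0$,
\begin{equation}\label{eq:conv}
\|u-u^\infty\|_{*,\eta}\le Ce^{-c\sqrt{\eta J}}\,\mathcal E_\eta .
\end{equation}
Moreover, for $T>0$ and $J\ge C(1+T)^2$,
\begin{equation}\label{eq:convT}
\sup_{0\le t\le T}\|(u-u^\infty)(t)\|_{L^2(\Omega)}\le Ce^{-cJ/(1+T)}\big(\|u_0\|_{L^2(\Omega)}+\|f\|_{L^2(\Omega\times(0,T))}\big).
\end{equation}
\end{theorem}

Theorem~\ref{thm:stab} covers the uncorrected choice $\X=0$, but that choice does not converge even on a ball (Remark~\ref{rem:ball}). Parameters larger than one improve the dependence on $T$ (Remark~\ref{rem:long}). We do not claim that $\eta_0$ can be taken to be zero, and we do not treat edges or flat pieces of $\Gamma$.

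\section{The Maxwell equations and the HW recursion in the Laplace domain}\label{sec:laplace}
\subsection{Definitions, function spaces}
Let $s=\eta+i\omega$ with $\eta\ge1$. In estimates we may assume $\omega\ge0$, by complex conjugation. Positive constants $c,C$ are independent of $s$, $J$, $a_1,\dots,a_J$ and $\X$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Gamma)$, summed over $j$ where appropriate. The norm of $L^2(\Omega)$ is $\|\cdot\|_\Omega$, the Sobolev spaces on $\Gamma$ are $H^l$, and $\langle x\rangle=(1+x^2)^{1/2}$. Summation by parts gives
\begin{equation}\label{eq:sbp}
(\D\bv,\M\bm w)+(\M\bv,\D\bm w)=(v_J,w_J)-(v_0,w_0).
\end{equation}

Let $\Lambda=(\nabla^*\nabla)^{1/2}$, acting on functions and on tangential fields. \emph{A function of $\lambda\ge0$ written in front of a field stands for that function of $\Lambda$.} We use
\begin{gather*}
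\kappa=\sqrt{s^2+\lambda^2}=\alpha+i\beta\quad(\alpha>0),\qquad\zeta=\sqrt{|s|^2+\lambda^2},\qquad\gamma=\eta\alpha+\omega\beta,\\
p=\Re\frac1\kappa=\frac\alpha{|\kappa|^2},\qquad m=\Re\frac\kappa s=\frac\gamma{|s|^2},\qquad m_1=\Re\frac s\kappa=\frac\gamma{|\kappa|^2},\\
m_0=m-\frac{\eta\lambda^2p}{|s|^2},\qquad\theta=\frac{\beta^3}{|\kappa|^3},\qquad d=\frac\zeta{|\kappa|^3}.
\end{gather*}
Their elementary properties are listed in Lemma~\ref{lem:weights}.

We write $A=O_N(b)$ if $A/b$ stays in a bounded set of pseudo-differential operators of order $N$ on $\Gamma$. If $w$ is a product of powers of $\alpha$, $|\kappa|$ and $\zeta$, Lemmas~\ref{lem:weights} and~\ref{lem:comm} give
\begin{equation}\label{eq:map}
\|wAv\|\le Cb\,\|w\zeta^Nv\|\qquad\text{for }A=O_N(b),\ N\ge0.
\end{equation}
The principal symbol of $P$ is scalar, and
\[
P=P_2+P_1,\qquad P_2=\nabla^*(1+rW)^{-2}\nabla,
\]
with $P_1$ of first order. Let $r=\xi/s$ with $\xi\ge0$, and put $\nu=|s|/(|s|+\xi)$. Since $W>0$ and $\Re s>0$, we have $(1+rW)^{-1}=O_0(\nu)$ and $r(1+rW)^{-1}=O_0(1)$. An $r$-derivative of either matrix is $O_0(\nu^2)$. Hence
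\begin{equation}\label{eq:sizes}
\begin{gathered}
G^0,G^\pm=O_1(\nu),\qquad\tau,\sigma=O_0(\nu),\\
P_1,K_1=O_1(\nu^2),\qquad K_0=O_0(\nu^2).
\end{gathered}
\end{equation}
For $-\delta\le r\le0$ the same bounds hold with $\nu=1$. We set $\N=|s|(|s|+\X)^{-1}$.

\subsection{Maxwell equations with prescribed incoming component}
Let $F\in L^2(\Omega)$ vanish in $\Omega_\delta$, and let $g\in L^2(\Gamma)$ be tangential. Consider the impedance problem
\begin{equation}\label{eq:imp}
sBu+(-\curl H,\curl E)=F\ \text{ in }\Omega,\qquad\psi_0=g .
\end{equation}
We use the following standard facts. The problem has a unique solution with $E,H\in H(\curl;\Omega)$ and tangential traces in $L^2(\Gamma)$, by the Lax--Milgram lemma \cite{Monk}. The solution is holomorphic in $s$ and satisfies
\begin{equation}\label{eq:energy}
\eta\int_\Omega Bu\cdot\bar u+\tfrac14\|\varphi_0\|^2=\tfrac14\|\psi_0\|^2+\Re\int_\Omega F\cdot\bar u .
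\end{equation}
If $g$ is smooth, then $u$ is smooth in $\Omega_\delta\cup\Gamma$ \cite[Section 4.5]{CDN}. For $F=0$ we write $u=Sg$.

\begin{lemma}\label{lem:imp}
The solution of \eqref{eq:imp} satisfies $\|z_0\|^2\le C(\|\psi_0\|^2+\|\varphi_0\|^2+\eta\|u\|_\Omega^2)$. In particular, $\eta\|Sg\|_\Omega^2+\|Sg|_\Gamma\|^2\le C\|g\|^2$.
\end{lemma}
\begin{proof}
Fix, for the rest of the paper, a smooth cutoff $\chi(r)$ that vanishes for $r\le-3\delta/4$ and equals one for $r\ge-\delta/2$. Let $g$ be smooth and $V=\chi n$. The fields $v=E,H$ are divergence-free in $\Omega_\delta$, so
\[
\dv\big(2\Re((V\cdot\bar v)v)-|v|^2V\big)=2\Re\big(V\cdot(\curl v\times\bar v)\big)+O(|v|^2).
\]
The two curl terms add up to $4\eta V\cdot\Re(E\times\bar H)$. Integration gives
\[
\|z_0\|^2\le\|E_{\rm tan}\|^2+\|H_{\rm tan}\|^2+C\eta\|u\|_\Omega^2 .
\]
Both claims follow from this, \eqref{eq:energy} and density.
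\end{proof}

\subsection{Reflection coefficients on a plane}\label{ssec:flat}
\begin{lemma}
Let $\Gamma$ be a plane, and consider a tangential Fourier mode with $\psi=\psi^Re^{-\kappa r}+\psi^Le^{\kappa r}$. Then \eqref{eq:aux}--\eqref{eq:bc} are equivalent to
\[
\psi^L=-\frac{a_0s-\kappa}{a_0s+\kappa}\prod_{j=1}^J\Big(\frac{a_js-\kappa}{a_js+\kappa}\Big)^2\,\psi^R .
\]
\end{lemma}
\begin{proof}
Here $s^2+P=\kappa^2$ and $K_0=K_1=0$, so \eqref{eq:a2} and \eqref{eq:a3} only determine $\bz$ and $\bphi$. Let $k=\kappa/s$ and $\bv^\pm=\bq\pm k\bpsi$. Then $\D\bv^\pm=\pm k\M\bv^\pm$, which gives $v_0^+=b_J(k)v_J^+$ and $v_J^-=b_J(k)v_0^-$. Condition \eqref{eq:a4} reads $(a_0+k)v_J^+=(a_0-k)v_J^-$. Finally $v_0^+=2k\psi^L$ and $v_0^-=-2k\psi^R$.
\end{proof}
This is the reflection law found in \cite[Section 3.3]{LSVX}. A mode proportional to $e^{\kappa r}$ is determined by its incoming component, so the two boundary conditions select the same fields.

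\section{Symmetrizer for the Maxwell equations with curvature-corrected HW-NRBCs}\label{sec:symm}
We estimate $\Re(\kappa^{-1}(\mathcal Nu-sq_0),\psi_0)$ from below. The term with $\mathcal Nu$ controls $\psi_0$ with the weight $\alpha/|\kappa|$, which covers evanescent waves. The term with $q_0$ controls it with the weight $\theta$, which covers propagating waves. Throughout, $\eta\ge\eta_0$, and $\eta_0$ is increased finitely many times.

\subsection{The symmetrizer on $\Omega_\delta$}
\begin{lemma}\label{lem:int}
Every solution of \eqref{eq:imp} satisfies
\[
\Re(\kappa^{-1}\mathcal Nu,\psi_0)\ge c\,\|(\alpha/|\kappa|)^{1/2}\psi_0\|^2-C\eta^{-1}\|u\|_\Omega^2 .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:imp} and density we may take $g$ smooth. Put $v=\chi\psi$. Primes denote $\partial_r$, and integrals are over $-\delta<r<0$.

1) For real $r$ the operator $G^+$ is elliptic. Hence $K_1=A_1G^++A_2$ with $A_1,A_2=O_0(1)$. We use \eqref{eq:n1} to eliminate $G^+z$ from \eqref{eq:n4}, and obtain
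\[
v''=\kappa^2v+\nabla^*Q\nabla v+F_1+F_2+2\chi'\psi',\qquad Q=(1+rW)^{-2}-1 .
\]
Here $F_1=P_1v+A_1(v'-sv)$ and $\int\|F_2\|^2\le C\|u\|_\Omega^2$.

2) By convexity, $Q\ge c|r|$ and $Q=O_0(|r|)$. Lemma~\ref{lem:garding} and $d\le2p/\eta$ give
\[
\Re(\kappa^{-1}\nabla^*Q\nabla v,v)\ge c|r|\,\|p^{1/2}\lambda v\|^2 .
\]
Define
\[
\mathcal I^2=\int\|p^{1/2}v'\|^2+\|\alpha^{1/2}v\|^2+|r|\,\|p^{1/2}\lambda v\|^2 .
\]
Integrating the derivative of $\Re(\kappa^{-1}v',v)$ yields
\begin{equation}\label{eq:int1}
\Re(\kappa^{-1}\mathcal Nu,\psi_0)\ge c\,\mathcal I^2-\int\big|(\kappa^{-1}(F_1+F_2+2\chi'\psi'),v)\big| .
\end{equation}

3) Let $w=\alpha^{-1/2}|\kappa|^{-1}$. By \eqref{eq:w1},
\[
w\zeta\le2\eta^{-1}\alpha^{1/2},\qquad w\le\eta^{-1}p^{1/2},\qquad w\le\eta^{-3/2}.
\]
We have $|(\kappa^{-1}F_i,v)|\le\|wF_i\|\|\alpha^{1/2}v\|$. By \eqref{eq:map}, the contributions of $F_1$ and $F_2$ are thus at most $C\eta^{-1}\mathcal I^2$ and $C\eta^{-3/2}\|u\|_\Omega\mathcal I$.

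Next, \eqref{eq:n1} gives $\int\|\zeta^{-1}\psi'\|^2\le C\|u\|_\Omega^2$. Also $|r|\ge\delta/2$ on the support of $\chi'$, and
\[
\zeta^2/|\kappa|^2\le\eta^{-1}p\,\zeta^2\le\eta^{-1}(\alpha+2p\lambda^2).
\]
So the contribution of $\chi'\psi'$ is at most $C\eta^{-1/2}\|u\|_\Omega\mathcal I$. For large $\eta$, the right-hand side of \eqref{eq:int1} is therefore at least $c\mathcal I^2-C\eta^{-1}\|u\|_\Omega^2$. Finally,
\[
\|(\alpha/|\kappa|)^{1/2}\psi_0\|^2=2\Re\int(p^{1/2}v',\alpha^{1/2}v)\le\mathcal I^2 .\qedhere
\]
\end{proof}

\subsection{The symmetrizer at complex depth}
The next lemma is the reason for the uniformity in $J$. It holds at every depth, with no smallness assumption on $\xi/|s|$.

\begin{lemma}\label{lem:depth}
For all $\xi\ge0$ and all tangential $v\in H^{1/2}$,
\[
\Re\big((s\kappa)^{-1}(s^2+P_2(\xi/s))v,v\big)\ge c\|m_0^{1/2}v\|^2+c\,\nu^2\|m^{1/2}v\|^2 .
\]
\end{lemma}
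\begin{proof}
Put $U=\xi W$ and $|s+U|^2=|s|^2+2\eta U+U^2$. Separating real and imaginary parts gives
\[
s(s+U)^{-2}=B_1+i\omega(B_2-|s|^{-2}),
\]
where
\[
B_1=\frac{\eta(|s|^2+U^2)+2|s|^2U}{|s+U|^4},\qquad B_2=\frac{|s+U|^4-|s|^4+|s|^2U^2}{|s|^2\,|s+U|^4}.
\]
Consequently
\begin{equation}\label{eq:split}
\frac1{s\kappa}(s^2+P_2)=\Big(\frac\kappa s-\frac{\eta\lambda^2}{|s|^2\kappa}\Big)+\frac1\kappa\nabla^*B_1\nabla+\frac{i\omega}\kappa\nabla^*B_2\nabla .
\end{equation}
The first term has real part $m_0$. The factors $1/\kappa$ and $i\omega/\kappa$ have the nonnegative real parts $p$ and $\omega\beta/|\kappa|^2$.

Let $\bar B_i$ be the number obtained from $B_i$ by replacing $W$ with $1$. The numerators and denominators above are polynomials in $U$ of degree at most four with nonnegative coefficients. Since $W>0$, it follows that $B_i\ge c\bar B_i$ and $B_i=O_0(\bar B_i)$. Moreover,
\[
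\bar B_1\ge\frac{\eta\nu^2}{2|s|^2},\qquad B_2-|s|^{-2}=\frac{U^2-|s|^2}{|s+U|^4}=O_0(\bar B_1/\eta).
\]
We apply Lemma~\ref{lem:garding} to the last two terms of \eqref{eq:split}; the last is absent if $\omega=0$. The real part of \eqref{eq:split} is then bounded below by the multiplier
\[
m_0+\lambda^2\Big[c\bar B_1p+c\bar B_2\frac{\omega\beta}{|\kappa|^2}-C\bar B_1d-C\min\Big(\bar B_2,\frac{\bar B_1}\eta\Big)\omega d\Big].
\]
By \eqref{eq:w2}, the negative terms in the bracket are at most $C/\eta$ times the positive ones. For large $\eta$ the multiplier is thus at least
\[
m_0+c\bar B_1p\lambda^2\ge m_0+c\,\nu^2(m-m_0).
\]
Since $0<m_0\le m$ and $\nu\le1$, the claim follows.
\end{proof}

\subsection{The symmetrizer for the auxiliary system}
For the convergence proof we add residuals $\varrho_1,\dots,\varrho_4$ to the right-hand sides of \eqref{eq:a1}--\eqref{eq:a4}, in this order.

\begin{lemma}\label{lem:aux}
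Let $\psi_0,z_0,\varphi_0,\varrho_2,\varrho_3,\varrho_4\in L^2$ and $Y=\M\bpsi\in H^{1/2}$. Suppose that \eqref{eq:aux} holds with residuals. Then, with $\mathcal L=\|m^{1/2}\N Y\|$,
\begin{align*}
-\Re(s\kappa^{-1}q_0,\psi_0)\ge{}&c\|\theta^{1/2}\psi_0\|^2+c\mathcal L^2-C\eta^{-1}(\|z_0\|^2+\|\varphi_0\|^2)\\
&+\Re(s\kappa^{-1}\varrho_1,Y)-C\big(\|\varrho_2\|^2+\|\varrho_3\|^2+\|m^{-1/2}\varrho_4\|^2\big).
\end{align*}
\end{lemma}
\begin{proof}
The equations give $\bpsi,\bq\in L^2$, $\bz\in H^{-1/2}$ and $\bphi,\varrho_1\in H^{-3/2}$, so all pairings below are defined.

1) We apply \eqref{eq:sbp} to $s\kappa^{-1}\bq$ and $\bpsi$. With $\mathcal R=P_1Y+K_1\M\bz+K_0\M\bphi$, this gives
\begin{equation}\label{eq:aux1}
\begin{split}
-\Re(s\kappa^{-1}q_0,\psi_0)={}&a_0\|m_1^{1/2}\psi_J\|^2+\|m_1^{1/2}\D\bpsi\|^2\\
&+\Re((s\kappa)^{-1}(s^2+P_2)Y,Y)+\Re((s\kappa)^{-1}\mathcal R,Y)\\
&+\Re(s\kappa^{-1}\varrho_1,Y)-\Re(s\kappa^{-1}\varrho_4,\psi_J).
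\end{split}
\end{equation}
We use Lemma~\ref{lem:depth} in an orthonormal eigenbasis of $\X$. It bounds the third term below by $c\|m_0^{1/2}Y\|^2+c\mathcal L^2$. The last term has modulus at most $\|m^{-1/2}\varrho_4\|\|m_1^{1/2}\psi_J\|$.

2) For any multiplier $w$, \eqref{eq:sbp} gives
\[
\Re(w(\D+\M)\bv,w\M\bv)\ge\|w\M\bv\|^2-\tfrac12\|wv_0\|^2,
\]
and therefore
\begin{equation}\label{eq:transport}
\|w\M\bv\|\le\|wv_0\|+\|w(\D+\M)\bv\| .
\end{equation}
Let $w=|\kappa|^{-1/2}\le\eta^{-1/2}$. By \eqref{eq:w1},
\begin{equation}\label{eq:gain}
|s|^{-1}\|w\zeta\N Y\|\le C\eta^{-1/2}\mathcal L .
\end{equation}
Apply \eqref{eq:transport} to \eqref{eq:a2} with the weight $w$, and use \eqref{eq:map}, \eqref{eq:sizes} and \eqref{eq:gain}. The term $s^{-1}\tau\M\bz$ is absorbed for large $\eta$. Then do the same for \eqref{eq:a3} with the weight $w/\zeta$. We obtain
\[
\|w\M\bz\|+\|w\zeta^{-1}\M\bphi\|\le C\eta^{-1/2}\mathcal L_1,
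\]
where $\mathcal L_1=\mathcal L+\|z_0\|+\|\varphi_0\|+\|\varrho_2\|+\|\varrho_3\|$. By \eqref{eq:sizes} again,
\[
\|w\zeta^{-1}\N^{-1}\mathcal R\|\le C\big(\|w\N Y\|+\|w\M\bz\|+\|w\zeta^{-1}\M\bphi\|\big)\le C\eta^{-1/2}\mathcal L_1 .
\]
Together with \eqref{eq:gain}, this gives $|((s\kappa)^{-1}\mathcal R,Y)|\le C\eta^{-1}\mathcal L_1\mathcal L$.

3) By \eqref{eq:sbp} and \eqref{eq:w3},
\begin{align*}
\|\theta^{1/2}\psi_0\|^2&=\|\theta^{1/2}\psi_J\|^2-2\Re(\theta\D\bpsi,Y)\\
&\le\|m_1^{1/2}\psi_J\|^2+\|m_1^{1/2}\D\bpsi\|^2+\|m_0^{1/2}Y\|^2 .
\end{align*}
We insert these bounds in \eqref{eq:aux1}, use Young's inequality, and take $\eta$ large.
\end{proof}

\section{Stability bounds on convex domains}\label{sec:stab}
\begin{lemma}[Solvability of the auxiliary system]\label{lem:solv}
For $\psi_0,z_0,\varphi_0\in L^2$, the system \eqref{eq:aux} has exactly one distributional solution. It satisfies $\M\bpsi\in H^{1/2}$ and $q_0\in L^2$. The solution operator is holomorphic in $s$ and, for fixed parameters, polynomially bounded in $|s|$.
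\end{lemma}
\begin{proof}
Take $Y=\M\bpsi$ as the unknown. Together with $\psi_0$ it determines $\bpsi$, and then \eqref{eq:a0} and \eqref{eq:a4} determine $\bq$. Equations \eqref{eq:a2} and \eqref{eq:a3} are square linear systems for $z_1,\dots,z_J$ and $\varphi_1,\dots,\varphi_J$ at each point of $\Gamma$. They are invertible for large $\eta$, by the pointwise version of \eqref{eq:transport}.

The remaining equation \eqref{eq:a1} takes the form $\mathcal PY=h$. Here $h\in H^{-1}$ depends on the traces, and $\mathcal P$ is a differential operator of order two. We fix its sign so that $\varrho_1=-\mathcal PY$ when the traces vanish. Lemma~\ref{lem:aux} and $m\ge\zeta/(2|s|^2)$ give
\[
\Re(s\kappa^{-1}\mathcal PY,Y)\ge c\mathcal L^2\ge c\,|s|^{-2}(1+\|\X\|)^{-2}\|Y\|_{H^{1/2}}^2 .
\]
By the Lax--Milgram lemma, $\mathcal P:H^{1/2}\to H^{-3/2}$ is an isomorphism with polynomially bounded inverse. In particular $\mathcal P$ is elliptic, so its distributional kernel is trivial. Since $\mathcal P$ is holomorphic in $s$, so is its inverse.
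\end{proof}

We write $\mathcal Qu=sq_0$ for the solution belonging to the traces of $u$. The boundary condition is then $(\mathcal N-\mathcal Q)u=0$. We measure residuals by
\[
[\varrho]=\|m^{-1/2}|s/\kappa|\,\N^{-1}\varrho_1\|+\|\varrho_2\|+\|\varrho_3\|+\|m^{-1/2}\varrho_4\| .
\]

\begin{lemma}[Boundary estimate]\label{lem:bdry}
Let $u=u^\circ+Sg$, where $u^\circ$ solves \eqref{eq:imp} with zero boundary datum. Let auxiliary variables with the traces of $u$ be given as in Lemma~\ref{lem:aux}. Then
\[
\Re(\kappa^{-1}(\mathcal Nu-sq_0),g)\ge c\|g\|^2-C\eta^{-1}\big(\|u^\circ\|_\Omega^2+\|u^\circ|_\Gamma\|^2\big)-C[\varrho]^2 .
\]
\end{lemma}
\begin{proof}
Add Lemmas~\ref{lem:int} and~\ref{lem:aux}. Use $\theta+\alpha/|\kappa|\ge1/2$ and $|(s\kappa^{-1}\varrho_1,Y)|\le[\varrho]\mathcal L$. This proves the inequality with $u$ in place of $u^\circ$ on the right. By Lemma~\ref{lem:imp}, the contribution of $Sg$ is at most $C\eta^{-1}\|g\|^2$, and it is absorbed.
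\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
1) By Lemmas~\ref{lem:imp} and~\ref{lem:solv}, the operator $\kappa^{-1}(\mathcal N-\mathcal Q)S$ is bounded on $L^2(\Gamma)$ for each $s$. By Lemma~\ref{lem:bdry} it is coercive. Hence $(\mathcal N-\mathcal Q)S:L^2\to H^{-1}$ is a holomorphic family of isomorphisms for $\Re s>\eta_0$. The Laplace transform of a solution with zero data has the form $Sg$ with $g$ in the kernel. This proves uniqueness.

2) Consider \eqref{eq:max} with the dissipative condition $\psi|_\Gamma=g$, for a given $g$ with $\|g\|_{\Gamma,\eta}<\infty$. This problem has a solution in $C([0,\infty);L^2)$. It is obtained from semigroup theory for $g=0$, and from $S$ and mollification in time for $u_0=0$, $f=0$. The energy identity
\[
\frac d{dt}\int_\Omega Bu\cdot\bar u+\tfrac12\|\varphi_0\|^2=\tfrac12\|g\|^2+2\Re\int_\Omega f\cdot\bar u
\]
bounds $u$ and its tangential traces. Lemma~\ref{lem:imp} and Plancherel's theorem bound the normal traces. Thus
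\begin{equation}\label{eq:diss}
\|u\|_{*,\eta}\le C(\mathcal E_\eta+\|g\|_{\Gamma,\eta}).
\end{equation}

3) Let $u^\circ$ be the solution from step 2 with $g=0$, and denote Laplace transforms by hats. For $\Re s>\eta$ define the holomorphic function $\hat g$ by
\[
(\mathcal N-\mathcal Q)(\hat u^\circ+S\hat g)=0 .
\]
Lemma~\ref{lem:bdry} gives $\|\hat g\|\le C(\|\hat u^\circ\|_\Omega+\|\hat u^\circ|_\Gamma\|)$. By \eqref{eq:diss} and the Paley--Wiener theorem, $\hat g$ is the transform of a causal function $g$ with $\|g\|_{\Gamma,\eta}\le C\mathcal E_\eta$. The solution from step 2 with this $g$ satisfies the boundary condition and the stated estimate. Its auxiliary variables are causal distributions by Lemma~\ref{lem:solv}. The only property of $\X$ that we used is that it is real symmetric and nonnegative.
\end{proof}

\section{Error bounds}\label{sec:conv}
We continue the exact field to the depths $r=\xi/s$, expand it in the functions $\ell_j$, and insert the coefficients in \eqref{eq:aux}. Let $\Pi v=(\int_0^\infty v\ell_j\,d\xi)_{j=1}^J$. The \emph{nodal vector} of a function $v(\xi)$ is the vector $\bv$ with $v_0=v(0)$ and $\M\bv=\Pi v$. We also put
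\[
\Sigma_\epsilon=\{-\epsilon\eta+te^{i\phi}:t\ge0,\ |\phi|\le\epsilon\},\qquad\Omega'=\{x\in\Omega:\dist(x,\Gamma)\ge\delta/4\}.
\]
From now on, constants may depend on $a_*$.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
1) The Cartesian components of $\hat u^\infty$ solve $(s^2-\Delta)v=0$ for $r>-\delta$. Hence $F=(s^2-\Delta)(\chi\hat u^\infty)$ is supported in $-3\delta/4\le r\le-\delta/2$. By Caccioppoli's inequality,
\begin{equation}\label{eq:F}
\|F\|_\Omega\le C|s|\,\|\hat u^\infty\|_\Omega\le C\eta\langle\omega\rangle\|\hat u^\infty\|_\Omega .
\end{equation}
For $y\in\Gamma$ and $x\in\Omega'$, let $\rho=|y-x|$ and
\begin{equation}\label{eq:Phi}
\Phi(\xi)=\big(s^2\rho^2+2s\xi\,n(y)\cdot(y-x)+\xi^2\big)^{1/2},\qquad\Phi(0)=s\rho .
\end{equation}
For small real $r=\xi/s$, the fundamental solution gives
\[
\hat u^\infty(y+rn)=\int\frac{s\,e^{-\Phi}}{4\pi\Phi}F(x)\,dx .
\]
By Lemma~\ref{lem:dist}, this formula continues the field holomorphically to $\xi\in\Sigma_{2\epsilon}$, for a small fixed $\epsilon$. On this sector $|s+k\xi|\ge c(|s|+|\xi|)$ for each principal curvature $k$. The coefficients in \eqref{eq:aux}, taken at $r=\xi/s$, are therefore holomorphic and uniformly bounded there, and they tend to zero at infinity. The same holds for their $y$-derivatives. Equations \eqref{eq:normal} persist by analytic continuation, with $\partial_r=s\partial_\xi$.

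By the same lemma, each of the fields $\psi,\partial_\xi\psi,z,\varphi$ of $\hat u^\infty$ has the form
\begin{equation}\label{eq:O}
\mathcal O[a](y)=\int e^{-i\omega\rho}a(y,x;\xi)F(x)\,dx .
\end{equation}
The amplitude is holomorphic on $\Sigma_{2\epsilon}$ and satisfies
\[
\|a(\cdot,\cdot;\xi)\|_{C^M(\Gamma\times\Omega')}\le C_Me^{-c(\eta+|\xi|)}\qquad\text{for every }M.
\]
A tangential derivative of order $l$ of such a field is $s^l$ times a field of the same form.

2) Let $\bpsi^\infty,\bq^\infty,\bz^\infty,\bphi^\infty$ be the nodal vectors of these four fields. By Lemma~\ref{lem:approx}, $\D\bv=\Pi\partial_\xi v$ for each of them. Hence \eqref{eq:a0} and \eqref{eq:bc} hold exactly.

Now apply $\Pi$ to \eqref{eq:n2}--\eqref{eq:n4}. We find that \eqref{eq:a1}--\eqref{eq:a3} hold with residuals that are, in local frames, finite sums of terms
\[
\mathcal O\big[\Pi(ha)-h(\X)\Pi a\big].
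\]
Here $h(\xi)$ is one of the coefficients and $a$ is an amplitude as above. The powers $s^l$ have been cancelled by the factors $s^{-1}$ and $s^{-2}$ in \eqref{eq:aux}. The residual of \eqref{eq:a4} is $\mathcal O$ applied to the last nodal value of such an amplitude.

By Lemma~\ref{lem:approx} and the Leibniz rule, all the residual amplitudes are $O(e^{-c\sqrt{\eta J}})$ in $C^M$. We now use Lemma~\ref{lem:osc}, the bound $\|\N^{-1}\|\le1+\|\X\|\le CJ^{3/2}$, and \eqref{eq:F}. Powers of $\eta$ and $J$ are absorbed by decreasing $c$. The result is
\[
[\varrho]\le Ce^{-c\sqrt{\eta J}}\|\hat u^\infty\|_\Omega .
\]

3) The difference $\hat u-\hat u^\infty$ equals $S\hat g$, where $\hat g$ is its incoming trace. The differences of the auxiliary variables satisfy \eqref{eq:bc}, and \eqref{eq:aux} with residuals $-\varrho$. Lemma~\ref{lem:bdry} gives $\|\hat g\|\le C[\varrho]$. The energy inequality on $\mathbb R^3$ gives $\|u^\infty\|_{\Omega,\eta}\le C\mathcal E_\eta$. Now \eqref{eq:conv} follows from Plancherel's theorem and \eqref{eq:diss}.

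4) Letting $\eta\to\infty$ in Theorem~\ref{thm:stab} shows that the solution on $[0,T]$ does not depend on $f$ at later times. We may thus set $f=0$ for $t>T$. With $c$ from \eqref{eq:conv}, choose $\eta=c^2J/(4(1+T)^2)$. Then $\eta\ge\eta_0$ if $J\ge C(1+T)^2$, and
\[
\eta T-c\sqrt{\eta J}\le-\frac{c^2J}{4(1+T)} .
\]
This proves \eqref{eq:convT}.
\end{proof}

\begin{remark}[Long times]\label{rem:long}
The restriction $a_j\le1$ enters only in \eqref{eq:blaschke}. Take instead each power of two in $[1,N]$ as a parameter $N$ times, so that $J=O(N\log N)$. On the contour in \eqref{eq:blaschke} we then have $|b_J(k)|\le e^{-cN}$ for $|k|\le N$, so the integral is $O(e^{-cN})$. With $\eta=\eta_0$, the error factor on $[0,T]$ becomes $Ce^{\eta_0T-cN}$. Accuracy $\epsilon$ is thus reached with $N=O(1+T+\log(1/\epsilon))$.
\end{remark}

\begin{remark}[The correction is needed]\label{rem:ball}
Let $\Gamma$ be the unit sphere, $\X=0$, $a_j=1$, and let $s$ be large and real. For a dipole mode and $Z=G^+(0)z$, equations \eqref{eq:a0}--\eqref{eq:a2} are the midpoint rule for
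\[
\psi''=(s^2+2)\psi-2Z,\qquad Z'=2\psi-(s+1)Z .
\]
This system has one growing exponent, $k=s+s^{-1}+O(s^{-2})$. As $J\to\infty$, the boundary condition tends to the absence of that mode, namely $\psi'+k\psi-2Z/(k+s+1)=0$. The outgoing dipole has $\psi$ proportional to $e^{-sr}(1+r)^{-2}$, so $\psi'=-(s+2)\psi$ and $Z=-2(s+1)\psi$ on $\Gamma$. It leaves the nonzero residual $(2/s+O(s^{-2}))\psi$.
\end{remark}

\appendix
\section{The Maxwell equations in normal coordinates}\label{app:deriv}
Let $e=E\cdot n$, $h=H\cdot n$ and $K=RH$. On the parallel surface at distance $r$, let $\nabla_r$ and $\dv_r$ be the gradient and divergence, and let $\curl_r=-\dv_rR$. The shape operator of that surface is $\tau+\sigma$, and $\partial_r\log\Theta=2\tau$. We have
\begin{gather*}
\curl E=R\big((\partial_r+\tau+\sigma)E_{\rm tan}-\nabla_re\big)+(\curl_rE_{\rm tan})\,n,\\
\dv E=(\partial_r+2\tau)e+\dv_rE_{\rm tan}.
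\end{gather*}
On tangential fields, $R^2=-1$ and $R\sigma=-\sigma R$. The tangential parts of $sH=-\curl E$ and $sE=\curl H$ are therefore
\[
(\partial_r+\tau+\sigma)E_{\rm tan}=\nabla_re+sK,\qquad(\partial_r+\tau-\sigma)K=R\nabla_rh+sE_{\rm tan}.
\]
Their sum and difference, multiplied by $\Theta^{1/2}$, are \eqref{eq:n1} and \eqref{eq:n3}. The normal parts and the divergence conditions are
\begin{align*}
se&=-\dv_rK,&(\partial_r+2\tau)e&=-\dv_rE_{\rm tan},\\
sh&=-\curl_rE_{\rm tan},&(\partial_r+2\tau)h&=-\curl_rK.
\end{align*}
Adding the two equations in each row gives \eqref{eq:n2}. Finally, applying $\partial_r+s$ to \eqref{eq:n1} and inserting \eqref{eq:n2} and \eqref{eq:n3} gives \eqref{eq:n4}.

\section{Some technical lemmas}
A positive function $w$ on $[0,\infty)$ is called \emph{temperate} if $w(\lambda)\le C\langle\lambda-\lambda'\rangle^Cw(\lambda')$, with $C$ independent of $s$. Products and powers of temperate functions are temperate.

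\begin{lemma}\label{lem:weights}
The functions $\alpha$, $|\kappa|$, $\zeta$, and $\beta$ if $\omega>0$, are temperate. Moreover,
\begin{gather}
\eta\le\alpha\le|\kappa|\le\zeta,\qquad\eta\zeta\le2\alpha|\kappa|,\qquad\eta\zeta^2\le2\alpha\gamma,\label{eq:w1}\\
|\partial_\lambda\kappa^{-1}|\le d\le\frac{2p}\eta,\qquad\omega d\le2p+\frac{2\omega\beta}{\eta|\kappa|^2},\label{eq:w2}\\
m_0>0,\qquad\theta^2\le m_0m_1,\qquad\theta\le m_1,\qquad\theta+\alpha/|\kappa|\ge\tfrac12 .\label{eq:w3}
\end{gather}
\end{lemma}
\begin{proof}
From $\partial_\lambda\kappa=\lambda/\kappa$ we get
\begin{equation}\label{eq:logder}
\partial_\lambda\alpha=\lambda\alpha/|\kappa|^2,\qquad\partial_\lambda\beta=-\lambda\beta/|\kappa|^2 .
\end{equation}
Hence $\alpha\ge\eta$ and $0\le\beta\le\omega$. Since $\lambda/|\kappa|^2\le|s-i\lambda|^{-1}\le\langle\lambda-\omega\rangle^{-1}$, integration shows that $\alpha$, $\beta$ and $|\kappa|$ are temperate. For $\zeta$ this is clear.

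We have $\alpha\beta=\eta\omega$ and $\alpha^2+\omega^2=\beta^2+\eta^2+\lambda^2$. The last quantity is at least $\max(|s|^2,\lambda^2)\ge\zeta^2/2$. Therefore
\[
\alpha^2|\kappa|^2=\alpha^4+\eta^2\omega^2\ge\eta^2\zeta^2/2,\qquad\alpha\gamma=\eta(\alpha^2+\omega^2)\ge\eta\zeta^2/2 .
\]
This proves \eqref{eq:w1} and the first part of \eqref{eq:w2}. The second part follows from $\omega\zeta/|\kappa|\le\zeta^2/\alpha\le2\gamma/\eta$. Eliminating $\lambda^2$ from $m_0$ gives
\[
m_0=\frac{\omega\beta^3+2\eta\alpha\beta^2+\eta^3\alpha}{|s|^2|\kappa|^2}.
\]
Since $\beta/|\kappa|\le\omega/|s|$, we have $\theta\le\omega\beta^2/(|s||\kappa|^2)$. Also $m_1\ge\omega\beta/|\kappa|^2$ and $\alpha^3+\beta^3\ge|\kappa|^3/2$. These facts give \eqref{eq:w3}.
\end{proof}

For $y\in\Gamma$ and $x\in\Omega'$, let $\vartheta$ be the angle between $n(y)$ and $y-x$. Convexity gives $\rho\cos\vartheta\ge\delta/4$. Hence $\vartheta\le\vartheta_0<\pi/2$ for a fixed $\vartheta_0$.

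\begin{lemma}\label{lem:dist}
For small $\epsilon>0$, the function \eqref{eq:Phi} is holomorphic near $\Sigma_{2\epsilon}$. On this sector,
\[
|\Phi|\ge c(|s|+|\xi|),\qquad\Re\Phi\ge c(\eta+|\xi|),
\]
and $\partial_\xi\Phi$ is uniformly bounded together with all its derivatives in $(y,x)$. In particular, $\Phi-i\omega\rho$ and all its derivatives in $(y,x)$ are $O(\eta+|\xi|)$.
\end{lemma}
\begin{proof}
We have $\Phi^2=(\xi+s\rho e^{i\vartheta})(\xi+s\rho e^{-i\vartheta})$ and $|\arg(se^{\pm i\vartheta})|\le\pi/2+\vartheta_0<\pi$. So both factors have modulus at least $c(|s|+\xi)$ when $\xi\ge0$. Each $\xi\in\Sigma_{2\epsilon}$ lies within $C\epsilon(\eta+\xi')$ of $\xi'=\max(\Re\xi,0)$, so this bound persists on the sector. It gives holomorphy and the bounds on $\partial_\xi\Phi=(\xi+s\,n\cdot(y-x))/\Phi$.

Next, $\Phi(\xi')^2=(s\rho+\xi'\cos\vartheta)^2+(\xi'\sin\vartheta)^2$. The inequality $\Re\sqrt{s^2+\lambda^2}\ge\Re s$ holds whenever $\Re s>0$, by \eqref{eq:logder}. It yields $\Re\Phi(\xi')\ge\eta\rho+\xi'\cos\vartheta$. Since $\partial_\xi\Phi$ is bounded, the bound on $\Re\Phi(\xi)$ follows for small $\epsilon$.
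\end{proof}

\begin{lemma}\label{lem:approx}
Let $a_*\le a_j\le1$. Then $\|\X\|\le CJ^{3/2}$. Let $v$ and $h$ be holomorphic near $\Sigma_{2\epsilon}$, with $|v|\le e^{-c_1(\eta+|\xi|)}$, $|h|\le1$, and $h\to0$ at infinity. Then the nodal vector of $v$ satisfies $\D\bv=\Pi v'$, and
\[
|v_J|+|\Pi(hv)-h(\X)\Pi v|\le Ce^{-c\sqrt{\eta J}} .
\]
\end{lemma}
\begin{proof}
1) Let $e_k=e^{-k\xi}$ with $\Re k>0$. By the definition of $\ell_j$, its nodal vector is $(b_j(k))_{j=0}^J$, and $\D$ maps this vector to $-k\Pi e_k$. Then \eqref{eq:sbp} gives $2\Re k\,|\Pi e_k|^2=1-|b_J(k)|^2$. Equivalently,
\[
\|(1-\Pi^*\Pi)e_k\|_{L^2(0,\infty)}=|b_J(k)|/\sqrt{2\Re k}.
\]

2) In this step and the next, we use the bound on $v$ only on $\Sigma_\epsilon$. Take the Laplace transform of $t\mapsto v(t-\epsilon\eta)$, and continue it by rotating the ray of integration through the angles $\pm\epsilon$. Deforming the inversion contour gives, for $\xi\ge0$,
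\[
v(\xi)=\int_{\mathcal C}e^{-k\epsilon\eta}\,\tilde v(k)\,e_k(\xi)\,dk,\qquad\mathcal C=\{c_1/2+te^{\pm i(\pi/2-\epsilon)}:t\ge0\},
\]
with $|\tilde v|\le C$. Hence $\D\bv=\Pi v'$. On $\mathcal C$ we have $\Re k\ge c(1+|k|)$, and so
\[
\Big|\frac{a_j-k}{a_j+k}\Big|^2=1-\frac{4a_j\Re k}{|a_j+k|^2}\le e^{-c/|k|}.
\]
It follows that
\begin{equation}\label{eq:blaschke}
|v_J|+\|(1-\Pi^*\Pi)v\|_{L^2}\le C\int_{\mathcal C}e^{-c\eta|k|}|b_J(k)|\,|dk|\le Ce^{-c\sqrt{\eta J}},
\end{equation}
because $\eta|k|+J/|k|\ge2\sqrt{\eta J}$.

3) On the imaginary axis, the logarithmic derivative of the Laplace transform of $\ell_j$ is at most $2j/a_*$ in modulus. By Plancherel's theorem, $\|\xi\ell_j\|_{L^2}\le2j/a_*$. Thus $\Pi\xi$ and $\X=\Pi\xi\Pi^*$ have norm at most $CJ^{3/2}$. By \eqref{eq:blaschke},
\[
\mathcal Dv:=\Pi(\xi v)-\X\Pi v=\Pi\xi(1-\Pi^*\Pi)v=O(e^{-c\sqrt{\eta J}}).
\]

4) For $w\in\partial\Sigma_{2\epsilon}$ let $h_w=(w-\xi)^{-1}$. Then $|h_w|\le C/(1+|w|)$ on $\Sigma_\epsilon$, and
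\[
\Pi(h_wv)-h_w(\X)\Pi v=(w-\X)^{-1}\mathcal D(h_wv)=O\big((1+|w|)^{-2}e^{-c\sqrt{\eta J}}\big).
\]
Cauchy's formula $h=\frac1{2\pi i}\int_{\partial\Sigma_{2\epsilon}}h(w)h_w\,dw$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:osc}
Let $\varpi=1+m^{-1/2}(1+|s/\kappa|)$. There is an $M$ such that, for $F\in L^2(\Omega)$ supported at distance at least $\delta/2$ from $\Gamma$, the integral \eqref{eq:O} satisfies
\[
\|\varpi\,\mathcal O[a]\|\le C\eta^2\langle\omega\rangle^{-1}\|a\|_{C^M(\Gamma\times\Omega')}\|F\|_\Omega .
\]
\end{lemma}
\begin{proof}
Fix $c_0$ with $\sin\vartheta_0<c_0<1$, and split the spectrum of $\Lambda$ at $c_0\omega$.

\textbf{Case 1: $\lambda\le c_0\omega$.} Here $|\kappa|\ge c|s|$. Then $\alpha\le C\eta$ by \eqref{eq:logder}, and $m\ge c$ by \eqref{eq:w1}. So $\varpi\le C$. We use H\"ormander's estimate \cite{Hor}: an oscillatory integral operator with smooth compactly supported amplitude, whose real phase has a mixed Hessian of rank at least two, has $L^2$ norm at most $C\langle\omega\rangle^{-1}\|a\|_{C^M}$. (Freezing one variable reduces this to the nondegenerate case.) With $e=(y-x)/\rho$, the mixed Hessian of $\rho$ is $-\rho^{-1}(1-e\otimes e)$ restricted to $T_y\Gamma$. It has rank two because $e\cdot n>0$.

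\textbf{Case 2: $\lambda>c_0\omega$.} Here $\varpi\le C|s|^{3/2}\le C\eta^2\langle\lambda\rangle^2$. Let $v$ be a normalized eigenfield of $\Lambda$ with eigenvalue $\lambda\ge1$. Since $|\nabla\rho|=\sin\vartheta$, the function $\Xi=\omega^2|\nabla\rho|^2-\lambda^2$ satisfies $|\Xi|\ge c\lambda^2$. Hence
\[
(\nabla^*\nabla-\lambda^2)(e^{-i\omega\rho}a/\Xi)=e^{-i\omega\rho}(a+\lambda^{-1}\tilde a),\qquad\|\tilde a\|_{C^l}\le C_l\|a\|_{C^{l+2}} .
\]
The left-hand side is orthogonal to $v$. Iterating gives
\[
|(\mathcal O[a],v)|\le C_N\langle\lambda\rangle^{-N}\|a\|_{C^{2N}}\|F\|_\Omega ,
\]
which is trivial for $\lambda<1$. The number of eigenvalues below $\lambda$ is $O(\langle\lambda\rangle^2)$. Summing over $\lambda>c_0\omega$ with $N$ large proves the claim.
\end{proof}

\section{G{\aa}rding's inequality}
Near $\lambda=\omega$ the function $\kappa^{-1}$ is not a classical symbol uniformly in $s$. The following bounds use only its first derivative.

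\begin{lemma}\label{lem:comm}
Let $A=O_N(1)$, and let $w,w_1,w_2$ be temperate. Then $\|wAv\|\le C\|w\langle\lambda\rangle^Nv\|$. If $|h'|\langle\lambda\rangle^N\le w_1w_2$, then
\[
|([h(\Lambda),A]v,\tilde v)|\le C\|w_1v\|\,\|w_2\tilde v\| .
\]
\end{lemma}
\begin{proof}
By Seeley's theorem \cite{See}, $\Lambda$ is a pseudo-differential operator of order one. Its principal symbol is scalar, so all iterated commutators of $\Lambda$ with $A$ are $O_N(1)$. Let $\pi_j$ be the spectral projection of $\Lambda$ on $[j,j+1)$. Then
\[
\|\pi_j[\Lambda,A]\pi_l\|\ge(|j-l|-2)\|\pi_jA\pi_l\| .
\]
By iteration, $\|\pi_jA\pi_l\|\le C_M\langle j-l\rangle^{-M}\langle l\rangle^N$ for every $M$. Schur's test gives the first claim. For the second, write
\[
\pi_j[h,A]\pi_l=(h-h(j))\pi_jA\pi_l-\pi_jA\pi_l(h-h(l))+(h(j)-h(l))\pi_jA\pi_l .
\]
By the mean value theorem and temperateness, this operator has norm at most $C\langle j-l\rangle^{-2}w_1(l)w_2(j)$. Schur's test applies again.
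\end{proof}

\begin{lemma}[G{\aa}rding's inequality]\label{lem:garding}
Let $h_R=\Re h$ and $w$ be temperate, with $|h'|\le w$. Let $Q$ be a real symmetric field of endomorphisms of $T\Gamma$. Suppose that $Q\ge b\ge0$ and $Q-b_0=O_0(b')$, for numbers $b,b_0,b'$. Then, for tangential $v$,
\[
\Re(h\,\nabla^*Q\nabla v,v)\ge\big((b\,h_R-Cb'w)\lambda^2v,v\big).
\]
\end{lemma}
\begin{proof}
Let $A=\nabla^*Q\nabla$ and $h_I=\operatorname{Im}h$. The left-hand side equals
\[
(Ah_R^{1/2}v,h_R^{1/2}v)+\Re([h_R^{1/2},A]v,h_R^{1/2}v)+\tfrac12(i[h_I,A]v,v).
\]
The first term is at least $b\|h_R^{1/2}\lambda v\|^2$. In the commutators we may replace $A$ by $A-b_0\Lambda^2=O_2(b')$. Since $|(h_R^{1/2})'|\le wh_R^{-1/2}$, Lemma~\ref{lem:comm} bounds both commutator terms by $Cb'\|w^{1/2}\langle\lambda\rangle v\|^2$. Finally, $\Gamma$ is a topological sphere and carries no nonzero parallel tangential field. Hence $\Lambda\ge c$ on tangential fields, and $\langle\lambda\rangle$ may be replaced by $\lambda$.
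\end{proof}

\end{document}
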